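\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}

\begin{document}

\title[Finiteness of odd, spoof perfect factorizations]{A short proof of finiteness for odd, primitive spoof perfect factorizations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The BYU Computational Number Theory Group showed, by analyzing a recursive search, that only finitely many nontrivial, odd, primitive spoof perfect factorizations have a given number of bases. We give a short proof of this theorem, adapted from Shapiro's argument for odd perfect numbers. It consists of one passage to a limit and one observation modulo $4$. Negative bases, repeated bases, and the base $1$ are all covered by the same argument.

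Separately, we use the same observation to show that the integer $n$ represented by such a factorization with $k$ bases satisfies $|n|<2^{4^k}$. This extends Nielsen's bound to bases of either sign.
\end{abstract}

\maketitle

\section{Introduction}

Write $\sigma(n)$ for the sum of the divisors of a positive integer $n$, and call $n$ \emph{perfect} when $\sigma(n)=2n$. Nobody knows whether an odd perfect number exists, but Dickson \cite{Dickson} proved in 1913 that at most finitely many have a prescribed number of distinct prime factors.

In terms of the prime factorization of $n$, perfection is a Diophantine equation, and this equation does have odd solutions once the primes may be replaced by arbitrary integers. We use the terminology of the BYU Computational Number Theory Group \cite{BYU} for these solutions.

\begin{definition}
A \emph{factorization} $n=\prod_{i=1}^{k}x_i^{a_i}$ is a list of $k$ pairs $(x_i,a_i)$, with repetition allowed, whose \emph{bases} $x_i$ are integers and whose \emph{exponents} $a_i$ are positive integers. It is \emph{odd} if $n$ is odd, and \emph{nontrivial} if no base equals $0$ or $-1$. Put $\tilde{\sigma}(x^a):=1+x+\cdots+x^a$, regarded as a function of the pair $(x,a)$. The factorization is \emph{spoof perfect} if
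\[
\prod_{i=1}^{k}\tilde{\sigma}(x_i^{a_i})=2\prod_{i=1}^{k}x_i^{a_i}.
\]
It is \emph{primitive} if, in addition, no proper sublist is spoof perfect.
\end{definition}

\begin{example}
Descartes's factorization $3^2\cdot 7^2\cdot 11^2\cdot 13^2\cdot 22021^1$ is odd and spoof perfect, with one composite base. Voight's example \cite{Voight}, $3^4\cdot 7^2\cdot 11^2\cdot 19^2\cdot(-127)^1$, has a negative base. The example $1^2\cdot(-3)^2\cdot(-3)^2\cdot 7^2\cdot(-19)^1$ from \cite{BYU} shows that a base may be repeated, or may equal $1$.
\end{example}

The main result of \cite{BYU}, Theorem 6.2 there, extends Dickson's theorem to all nontrivial, odd, primitive spoof perfect factorizations. Its proof, which builds on work of Dittmer \cite{Dittmer}, shows that a recursive search terminates. It uses an ordering of partial factorizations, upper and lower estimates that depend on the signs of the bases and the parities of the exponents, and a division into abundant, deficient, and undecided cases. Molnar and Singh \cite{MolnarSingh} have since adapted the method to Lehmer's totient problem. We know of no other proof of the theorem in the literature.

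We reprove the full statement as Theorem \ref{MainTheorem}, without the search or the estimates. The idea of extracting a convergent subsequence is due to Shapiro \cite{Shapiro}, who used it to prove Dickson's theorem; Pollack \cite{Pollack} recast it as compactness in the supernatural numbers. The use of the evenness of $x-1$ is likewise familiar from the case of prime bases, and it also settles the undecided case in \cite{BYU}. Our contribution is to arrange these two ideas so that they need neither primality, coprimality, nor positivity. Primitivity takes over the role of monotonicity, and working with $x^a/\tilde{\sigma}(x^a)$ rather than its reciprocal keeps every limit finite, even at the base $1$.

The paper is arranged as follows. Section \ref{Section:Prelim} records two limits and a parity obstruction, and Section \ref{Section:Finite} deduces the theorem. These two sections contain the whole proof and use no outside results. Unlike the search in \cite{BYU}, a subsequence argument is not effective, so in Section \ref{Section:Bound} we show that the same obstruction also gives an explicit bound. Section \ref{Section:Questions} discusses the hypotheses and an open question.

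\section{Preliminaries and parity}\label{Section:Prelim}

For an odd integer $x\neq -1$ and an integer $a\geq 1$, set
\[
\rho(x,a):=\frac{x^a}{\tilde{\sigma}(x^a)}=
\begin{cases}
(1-x^{-1})/(1-x^{-a-1}) & \text{if }|x|\geq 3,\\
1/(a+1) & \text{if }x=1.
\end{cases}
\]
A nontrivial, odd factorization is spoof perfect exactly when $\prod_{i=1}^k\rho(x_i,a_i)=1/2$. The formula for $\rho$ shows that
\begin{equation}\label{Eq:Limits}
\begin{aligned}
\rho(x,a)&\to 1-1/x && \text{as $a\to\infty$ with $x$ fixed (including $x=1$)},\\
\rho(x,a)&\to 1 && \text{as $|x|\to\infty$, uniformly in $a$}.
\end{aligned}
\end{equation}
For a primitive factorization, the product cannot remain $1/2$ when some of its terms are replaced by these limiting values.

\begin{prop}\label{Prop:Parity}
Let $n=\prod_{i=1}^{k}x_i^{a_i}$ be a nontrivial, odd, primitive spoof perfect factorization. If $F$ and $E$ are disjoint subsets of $\{1,\ldots,k\}$ such that
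\begin{equation}\label{Eq:Degenerate}
\prod_{i\in F}\rho(x_i,a_i)\prod_{i\in E}\left(1-\frac{1}{x_i}\right)=\frac12,
\end{equation}
then $F=\{1,\ldots,k\}$.
\end{prop}
\begin{proof}
Clearing denominators gives
\[
2\prod_{i\in F}x_i^{a_i}\prod_{i\in E}(x_i-1)=\prod_{i\in F}\tilde{\sigma}(x_i^{a_i})\prod_{i\in E}x_i.
\]
On the right, the first product divides $2n$ and the second is odd, so the right side is not a multiple of $4$. Since each $x_i-1$ is even, $E$ must be empty. The equation now says that $\prod_{i\in F}x_i^{a_i}$ is spoof perfect, and primitivity gives $F=\{1,\ldots,k\}$.
\end{proof}

\section{Finitely many odd, primitive spoof perfect factorizations}\label{Section:Finite}

\begin{thm}\label{MainTheorem}
Let $k\geq 1$. The set of nontrivial, odd, primitive spoof perfect factorizations with $k$ bases is finite.
\end{thm}
\begin{proof}
Suppose that there is an infinite sequence of distinct such factorizations $\prod_{i=1}^{k}x_i^{a_i}$. Every sequence of integers has a subsequence that is constant or tends to infinity in absolute value. Applying this to each base and each exponent in turn, we may assume that every index $i$ is of one of three kinds:
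\begin{itemize}
\item $x_i$ and $a_i$ are both constant;
\item $x_i$ is constant and $a_i\to\infty$;
\item $|x_i|\to\infty$.
\end{itemize}
Let $F$ and $E$ be the sets of indices of the first and second kinds. By \eqref{Eq:Limits}, the equation $\prod_{i=1}^{k}\rho(x_i,a_i)=1/2$ becomes \eqref{Eq:Degenerate} in the limit. Only constant bases and exponents occur in \eqref{Eq:Degenerate}, so it holds for any one member of the sequence, and Proposition \ref{Prop:Parity} gives $F=\{1,\ldots,k\}$. Thus the sequence is constant, a contradiction.
\end{proof}

\section{An explicit bound for bases of either sign}\label{Section:Bound}

Improving results of Heath-Brown \cite{HeathBrown} and Cook \cite{Cook}, Nielsen \cite{Nielsen2003,Nielsen2015} proved that an odd perfect number with $k$ distinct prime factors is less than $2^{4^k}$. It is noted in \cite[Proposition 4.2]{BYU} that this persists for odd, spoof perfect factorizations with positive bases. We now extend the bound to primitive factorizations with bases of either sign. Nothing in this section is needed for Theorem \ref{MainTheorem}.

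We begin with a case of the product comparison used by Cook and Nielsen. The proof is the usual one for majorization inequalities; it appears in a closely related setting in \cite[Lemma 2.1]{Wallisch}.

\begin{prop}\label{Prop:Compare}
Let $Q>1$ and $1<u_1\leq\cdots\leq u_d$ be real numbers. If
\[
u_1\cdots u_t\geq \frac{Q^{2^t}-1}{Q-1}\qquad\text{for }1\leq t\leq d,
\]
then $\prod_{t=1}^{d}(1-1/u_t)>1-1/Q$.
\end{prop}
\begin{proof}
Put $v_t:=Q^{2^{t-1}}+1$. Then $v_1\cdots v_t=(Q^{2^t}-1)/(Q-1)$, so the numbers $\log(u_t/v_t)$ have nonnegative partial sums. The function $y\mapsto\log(1-e^{-y})$ is concave for $y>0$, with derivative $1/(e^y-1)$. Using its tangent lines at the points $\log u_t$, we obtain
\[
\sum_{t=1}^{d}\log\frac{1-1/u_t}{1-1/v_t}\geq\sum_{t=1}^{d}\frac{\log(u_t/v_t)}{u_t-1}.
\]
The weights $1/(u_t-1)$ are positive and nonincreasing, so summation by parts shows that the right side is nonnegative. Hence
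\[
\prod_{t=1}^{d}\left(1-\frac{1}{u_t}\right)\geq\prod_{t=1}^{d}\left(1-\frac{1}{v_t}\right)=\frac{1-1/Q}{1-Q^{-2^d}}>1-\frac1Q.\qedhere
\]
\end{proof}

To apply this, we sort the numerators and denominators of all the ratios $\rho(x_i,a_i)$ into a single list. Proposition \ref{Prop:Parity} shows that every proper initial segment misses the target, and it will not matter on which side it misses. The last step then follows the pattern of Nielsen's argument.

\begin{thm}\label{Thm:Bound}
If $n=\prod_{i=1}^{k}x_i^{a_i}$ is a nontrivial, odd, primitive spoof perfect factorization, then $|n|<2^{4^k}$. Moreover, $a_i<2^k$ whenever $x_i=1$.
\end{thm}
\begin{proof}
The $k$ numbers $1/\rho(x_i,a_i)=\sum_{j=0}^{a_i}x_i^{-j}$ have product $2$, and each is at least $1-\sum_{j\geq1}3^{-j}=1/2$. So each is at most $2^k$, which proves the second claim.

For the first claim, reorder so that $x_1,\ldots,x_m$ are the bases other than $1$, and put $C:=\prod_{i>m}(a_i+1)$. Then
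\begin{equation}\label{Eq:Split}
\frac{2}{C}\prod_{i=1}^{m}\left(1-\frac{1}{x_i}\right)\left(1-\frac{1}{x_i^{a_i+1}}\right)^{-1}=1.
\end{equation}
For an integer $z$ with $|z|\geq 3$, let $u(z):=\max(z,1-z)$. We have
\[
1-\frac1z=\left(1-\frac{1}{u(z)}\right)^{\pm1}\qquad\text{and}\qquad |z|\leq u(z)\leq |z|+1.
\]
List the $2m$ integers $u(x_i)$ and $u(x_i^{a_i+1})$ as $u_1\leq\cdots\leq u_{2m}$, and write the corresponding factors of \eqref{Eq:Split} as $(1-1/u_\ell)^{\varepsilon_\ell}$ with $\varepsilon_\ell=\pm1$. Put $c:=\min(2,C)$, and for $0\leq j\leq 2m$ put
\[
q_j:=\frac2C\prod_{\ell\leq j}\left(1-\frac{1}{u_\ell}\right)^{\varepsilon_\ell},\qquad M_j:=c\,u_1\cdots u_j.
\]

Let $j<2m$. Since $u(x_i)<u(x_i^{a_i+1})$, the factor belonging to $x_i$ is listed before the one belonging to $x_i^{a_i+1}$. Therefore $q_j/2$ is the left side of \eqref{Eq:Degenerate}, where $F$ consists of the indices $i>m$ and the indices with both factors among the first $j$, while $E$ consists of the indices with exactly one factor among them. As $F$ is a proper subset of $\{1,\ldots,k\}$, Proposition \ref{Prop:Parity} gives $q_j\neq 1$.

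Thus $q_j=A/B$ for distinct positive integers $A\leq 2u_1\cdots u_j$ and $B\leq Cu_1\cdots u_j$. The smaller of these is at most $M_j$, so $\min(q_j,1/q_j)\leq M_j/(M_j+1)$. On the other hand, since $q_{2m}=1$, both $q_j$ and $1/q_j$ have the form $\prod_{\ell>j}(1-1/u_\ell)^{\pm1}$. It follows that
\begin{equation}\label{Eq:Tail}
\prod_{\ell>j}\left(1-\frac{1}{u_\ell}\right)\leq 1-\frac{1}{M_j+1}\qquad\text{for }0\leq j<2m.
\end{equation}

Now take the largest $j\leq 2m$ such that $M_j+1\leq(c+1)^{2^j}$; the value $j=0$ qualifies. Suppose that $j<2m$, and put $Q:=M_j+1$. For $1\leq t\leq 2m-j$, maximality gives $M_{j+t}+1>(c+1)^{2^{j+t}}\geq Q^{2^t}$, and so
\[
u_{j+1}\cdots u_{j+t}=\frac{M_{j+t}}{M_j}>\frac{Q^{2^t}-1}{Q-1}.
\]
Proposition \ref{Prop:Compare} then contradicts \eqref{Eq:Tail}. Hence $j=2m$, and
\[
|n|\leq M_{2m}<(c+1)^{4^m}.
\]
If $m=k$, then $c=1$ and we are done. If $m<k$, then the right side is at most $3^{4^{k-1}}<2^{4^k}$.
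\end{proof}

The two claims together bound every base and every exponent, so Theorem \ref{Thm:Bound} is an effective form of Theorem \ref{MainTheorem}. Since $\rho(x,a)<1$ for $x>0$, an odd, spoof perfect factorization with positive bases is automatically primitive. The bound for positive bases quoted above is therefore a special case.

\section{Even factorizations and imprimitive factorizations}\label{Section:Questions}

The proof of Theorem \ref{MainTheorem} depends on oddness and primitivity only through Proposition \ref{Prop:Parity}. The first of these hypotheses cannot be dropped.

\begin{example}
The factorizations $2^a\cdot(2^{a+1}-1)^1$, for $a\geq 1$, are nontrivial, primitive, and spoof perfect. Letting $a\to\infty$ gives $F=\emptyset$ and $E=\{1\}$, and \eqref{Eq:Degenerate} becomes the true statement $1-1/2=1/2$.
\end{example}

The authors of \cite{BYU} ask whether finiteness holds without primitivity and, if so, whether Nielsen's bound can be adapted to make it effective. Theorem \ref{Thm:Bound} supplies such a bound in the primitive case only.

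Without primitivity, the proof of Proposition \ref{Prop:Parity} still shows that $E$ is empty and that the factors indexed by $F$ form a spoof perfect factorization. In an infinite family, the remaining factors would therefore satisfy $\prod\rho(x_i,a_i)=1$, with all of their bases tending to infinity in absolute value along a subsequence. Conversely, adjoining $1^1$ to such factors gives an infinite family. So their finiteness question is equivalent to the following one, which we leave open.
\begin{itemize}
\item For each $k\geq 1$, is $\min_i|x_i|$ bounded over the nontrivial, odd factorizations $\prod_{i=1}^{k}x_i^{a_i}$ with $\prod_{i=1}^{k}\rho(x_i,a_i)=1$?
\end{itemize}

\begin{thebibliography}{99}

\bibitem{BYU}
BYU Computational Number Theory Group, \emph{Odd, spoof perfect factorizations}, J. Number Theory \textbf{234} (2022), 31--47. Numbered references are to arXiv:2006.10697.

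\bibitem{Cook}
R.~J. Cook, \emph{Bounds for odd perfect numbers}, Number theory (Ottawa, ON, 1996), CRM Proc. Lecture Notes, vol.~19, Amer. Math. Soc., Providence, RI, 1999, pp.~67--71.

\bibitem{Dickson}
L.~E. Dickson, \emph{Finiteness of the odd perfect and primitive abundant numbers with $n$ distinct prime factors}, Amer. J. Math. \textbf{35} (1913), 413--422.

\bibitem{Dittmer}
S.~J. Dittmer, \emph{Spoof odd perfect numbers}, Math. Comp. \textbf{83} (2014), 2575--2582.

\bibitem{HeathBrown}
D.~R. Heath-Brown, \emph{Odd perfect numbers}, Math. Proc. Cambridge Philos. Soc. \textbf{115} (1994), 191--196.

\bibitem{MolnarSingh}
G.~Molnar and G.~Singh, \emph{Spoof Lehmer factorizations}, Integers \textbf{26} (2026), A33.

\bibitem{Nielsen2003}
P.~P. Nielsen, \emph{An upper bound for odd perfect numbers}, Integers \textbf{3} (2003), A14.

\bibitem{Nielsen2015}
P.~P. Nielsen, \emph{Odd perfect numbers, Diophantine equations, and upper bounds}, Math. Comp. \textbf{84} (2015), 2549--2567.

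\bibitem{Pollack}
P.~Pollack, \emph{Finiteness theorems for perfect numbers and their kin}, Amer. Math. Monthly \textbf{119} (2012), 670--681.

\bibitem{Shapiro}
H.~N. Shapiro, \emph{Note on a theorem of Dickson}, Bull. Amer. Math. Soc. \textbf{55} (1949), 450--452.

\bibitem{Voight}
J.~Voight, \emph{On the nonexistence of odd perfect numbers}, MASS selecta, Amer. Math. Soc., Providence, RI, 2003, pp.~293--300.

\bibitem{Wallisch}
P.~Wallisch, \emph{Products of geometric sums and prime exponents in odd primitive nondeficient numbers}, preprint (2026), arXiv:2612.17714.

\end{thebibliography}

\end{document}
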